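\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLAIM}{Claim}
\newtheorem{MAIN}{Theorem}
\renewcommand{\theMAIN}{\Alph{MAIN}}
\newtheorem{MAINCOR}[MAIN]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
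\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title{Distortion in Mapping Class Groups of Avenue Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Farb--Lubotzky--Minsky \cite{FLM} proved that cyclic subgroups of finite-type mapping class groups are finite or undistorted. We decide when the analogous statement holds for the big mapping class group of an avenue surface, that is, a tame surface with no nondisplaceable finite-type subsurface whose mapping class group has a well-defined, nontrivial quasi-isometry type. Every cyclic subgroup is coarsely bounded or undistorted for exactly three of these surfaces: the ladder, the bi-infinite flute, and the spotted ladder. For these three we also classify the coarsely bounded subgroups, give a uniform lower bound on positive translation lengths, and prove a flat torus theorem.

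The main tool is an integer invariant, built from $L^2$-homology, that refines the flux of a mapping class across a partition of the ends. It is defined on surfaces of arbitrary topological type, and it detects whether the mapping class preserves a multicurve realizing the partition.
\end{abstract}

\section{Introduction}

Let $S$ be a connected orientable surface, and let $\Map(S)$ be its group of isotopy classes of orientation-preserving homeomorphisms. For $S$ of finite type, Farb--Lubotzky--Minsky \cite{FLM} showed that the word length of $f^n$ grows linearly whenever $f\in\Map(S)$ has infinite order. A similar dichotomy holds on the curve graph: by Masur--Minsky \cite{MM1}, a mapping class either has a power fixing a curve or has positive translation length. Both results rest on the Nielsen--Thurston classification.

For $S$ of infinite type the group $\Map(S)$ is uncountable, but it often still has a canonical word metric. In Rosendal's theory \cite{Ros}, finite sets are replaced by \emph{coarsely bounded} (CB) sets, and a Polish group with a CB generating set has a well-defined quasi-isometry type. Mann--Rafi \cite{MR} determined which surfaces with tame end space have CB generated mapping class groups. Much has since been learned about the asymptotic dimension, coarse rank and hyperbolicity of these groups \cite{GRV,BQR,BV}, and Rosendal \cite[Problem 2]{Ros26} asks for their geometric properties in general. Here we study the growth of a single element.

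\begin{DEF}
Let $G$ be a CB generated Polish group with word length $|\cdot|$. The \textbf{translation length} of $f\in G$ is $\tau(f)=\lim_{n\to\infty}|f^n|/n$. We call $f$ \textbf{elliptic} if $|f^n|$ is bounded, \textbf{loxodromic} if $\tau(f)>0$, and \textbf{parabolic} otherwise.
\end{DEF}

A parabolic element generates a subgroup that is unbounded and distorted. This leads to two questions. Which big mapping class groups have no parabolic elements, as in \cite{FLM}? When there are none, what distinguishes the elliptic elements topologically?

If $S$ has a finite-type subsurface that meets all of its images, called \emph{nondisplaceable}, then $\Map(S)$ has a nonelementary action on a hyperbolic space \cite{HQR}. Actions of this kind have been used to construct and study loxodromic elements \cite{Bav,AMP,BCW}. We treat the complementary case. Following Horbez--Qing--Rafi \cite{HQR}, call $S$ an \textbf{avenue surface} if its end space is tame, $\Map(S)$ is CB generated but not CB, and $S$ has no nondisplaceable finite-type subsurface. They showed that $\Map(S)$ then has no continuous nonelementary action on a hyperbolic space.

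The known lower bounds on word length for these surfaces count the handles, homology classes or ends that are carried across a curve. They include the flux homomorphisms of \cite{DFV,APV} and the length functions of \cite{GRV,OQW}. In particular, Grant--Rafi--Verberne \cite{GRV} study when a shift map generates an unbounded subgroup. We know of no avenue surface for which the existence of parabolic elements had been decided. Our first theorem decides it for all of them.

The \textbf{ladder}, the \textbf{bi-infinite flute} and the \textbf{spotted ladder} are obtained from the cylinder $\R\times S^1$ by adding, at each integer, a handle, a puncture, or one of each, respectively.

\begin{MAIN}\label{thm:A}
Let $S$ be an avenue surface. Then $\Map(S)$ has no parabolic elements if and only if $S$ is one of the following.
\begin{enumerate}
\item The ladder,
\item the bi-infinite flute, or
\item the spotted ladder.
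\end{enumerate}
\end{MAIN}

Each of these three surfaces has exactly two ends, $e_-$ and $e_+$, that are not punctures. For them we also answer the second question, and we do so for all subgroups. Multicurves are always finite.

\begin{MAIN}\label{thm:B}
Let $S$ be the ladder, the bi-infinite flute, or the spotted ladder.
\begin{enumerate}
\item A subgroup is CB in $\Map(S)$ if and only if it preserves a multicurve separating $e_-$ from $e_+$.
\item There is $\epsilon>0$ such that $\tau(f)\geq\epsilon$ for every $f\in\Map(S)$ that preserves no such multicurve.
\end{enumerate}
\end{MAIN}

Schaffer-Cohen \cite[Theorem 4.9]{SC} proved that the mapping class group of an avenue surface is equivariantly quasi-isometric to its \emph{translatable curve graph}. Both theorems therefore hold for the action on that graph, where Theorem~\ref{thm:B} is the analog of the Masur--Minsky dichotomy. We also obtain a flat torus theorem.

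\begin{MAINCOR}\label{cor:C}
Let $S$ be as in Theorem~\ref{thm:B}, and let $P\leq\Map(S)$ be polycyclic. Then $P$ has a normal subgroup $N$, which is CB in $\Map(S)$, such that $P/N$ is virtually abelian and $P\to P/N$ is a quasi-isometry. Here $P$ has the metric induced from $\Map(S)$, and $P/N$ has its own word metric.
\end{MAINCOR}

The invariant behind Theorem~\ref{thm:B} needs no hypothesis on the surface. Let $E'(S)$ be the space of ends of $S$ that are not punctures, and let $U$ be a nonempty proper clopen subset of $E'(S)$. Its stabilizer $\Map(S,U)$ contains the pure mapping class group $\PMap(S)$. An element or subgroup of $\Map(S,U)$ is \textbf{$U$-reducible} if it preserves a multicurve none of whose complementary components has ends in both $U$ and $E'(S)\setminus U$. The \emph{flux} $\Phi_U(f)$ is the net amount of Euler characteristic that $f$ moves across the partition (Definition~\ref{def:flux}).

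\begin{MAIN}\label{thm:D}
Let $S$ be any infinite-type surface, and let $U$ be as above. There is a function $s_U\colon\Map(S,U)\to\Z_{\geq0}$ with the following properties.
\begin{enumerate}
\item It is invariant under conjugation, and $s_U(f^n)=n\,s_U(f)$ for $n\geq0$.
\item $s_U(f)-s_U(f^{-1})=\Phi_U(f)$.
\item $s_U(f)=s_U(f^{-1})=0$ if and only if $f$ is $U$-reducible.
\end{enumerate}
Moreover, every subgroup that is CB in $\PMap(S)$ is $U$-reducible. So is every element that is distorted in a finitely generated subgroup of $\PMap(S)$, or has roots of arbitrarily large order in $\PMap(S)$.
\end{MAIN}

To define $s_U$, we assign to each subsurface the image of its first $L^2$-homology in that of $S$, and we measure by codimension how far $f^n$ moves this subspace. Flux and displacement were measured by codimension in ordinary homology in \cite{APV,GRV}, and by coranks of free factors, for graphs, by Domat--Hoganson--Kwak \cite{DHK}. The subspaces that we use are familiar from work on subgroups of free groups; see Jaikin-Zapirain \cite{JZ}. Being subspaces, they are subject to linear versions of Willis's theory of the scale \cite{Wil} and of the Bergman--Lenstra theorem \cite{BL}. Unlike ordinary homology, they also remember the subsurface that they come from (Proposition~\ref{prop:detect}).

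We do not classify parabolic elements on surfaces with nondisplaceable subsurfaces. There our results give only the necessary conditions of Theorem~\ref{thm:D}. For avenue surfaces, two features that have no finite-type counterpart explain the shape of the answer.

\textbf{Partial pseudo-Anosov maps are elliptic.} A mapping class supported on a finite-type subsurface fixes a curve separating $e_-$ from $e_+$, and the stabilizer of such a curve is CB. Word length can therefore grow only through repeated interaction between the two sides of the curve.

\textbf{Some shifts are elliptic.} On the three surfaces of Theorem~\ref{thm:A}, moving $n$ handles or punctures across a curve costs about $n$ generators. On every other avenue surface, some kind of topology can be moved across in any quantity at bounded cost. We use two such shifts, running in opposite directions, to let the two sides interact while word length grows sublinearly.

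\section*{Outline}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:scale} contains the linear algebra of commensurated subspaces. We apply it to surfaces in Section~\ref{sec:displacement}, where we prove Theorem~\ref{thm:D}. Theorem~\ref{thm:B} and Corollary~\ref{cor:C} are proved in Section~\ref{sec:finite}. Section~\ref{sec:parabolic} constructs parabolic elements on the remaining avenue surfaces and completes the proof of Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces and Subsurfaces}

Throughout, $S$ is a connected orientable surface of infinite type without boundary. A \textbf{puncture} is an isolated planar end. A \textbf{curve} is a simple closed curve that bounds neither a disk nor a once-punctured disk, usually taken up to isotopy. Two curves \textbf{cross} if their geometric intersection number is positive. A \textbf{multicurve} is a finite set of curves, no two of which cross.

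A \textbf{subsurface} is a closed subset of $S$, possibly disconnected, that is a $2$-manifold bounded by finitely many curves. Each of its components has nontrivial fundamental group and is $\pi_1$-injective. The curves \emph{in} a subsurface include its boundary curves. The subsurface \textbf{filled} by finitely many curves and subsurfaces is obtained by putting them in minimal position, taking a regular neighborhood of the union, and adding all complementary disks and once-punctured disks. We use the classification of surfaces \cite{Ric} freely.

\subsection{Coarse Geometry of Polish Groups}

A \textbf{length function} on a topological group $G$ is a continuous map $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. Continuity is automatic when $\ell$ vanishes on an open subgroup. A subset of $G$ is \textbf{coarsely bounded} if every length function is bounded on it. Finite unions, finite products and inverses of CB sets are CB.

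When a Polish group $G$ is CB generated, we fix a symmetric CB generating set containing a neighborhood of the identity, and write $|\cdot|$ for word length. Every length function then satisfies $\ell\leq C|\cdot|$ for some $C$, and the CB sets are the sets of bounded word length. See \cite[Chapter 2]{Ros}.

\subsection{Avenue Surfaces}\label{ss:avenue}

Given a surface $T$ with two boundary circles, let $T^{\natural\Z}$ be the surface obtained by gluing copies of $T$ in a bi-infinite chain. We call $T$ the \textbf{period}. The chain has two distinguished ends $e_-$ and $e_+$, and a translation $h$ taking each copy of $T$ to the next. A curve $c$ separating $e_-$ from $e_+$ bounds a \textbf{left side} $c_-$ and a \textbf{right side} $c_+$. Tameness enters this paper only through the following theorem.

\begin{THM}[{Schaffer-Cohen \cite{SC}}]\label{thm:SC}
Every avenue surface $S$ is homeomorphic to some $T^{\natural\Z}$, and at least one of the following holds.
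\begin{enumerate}[(a)]
\item The genus of $T$ is finite and positive.
\item Some $\Map(S)$-orbit $O$ of ends meets the end space of $T$ in a nonempty finite set.
\end{enumerate}
The stabilizer of any curve separating $e_-$ from $e_+$ is open and CB in $\Map(S)$.
\end{THM}

The decomposition is \cite[Theorem 5.3 and Proposition 3.5]{SC}, and the last assertion is \cite[Corollary 3.9]{SC}. By \cite[Section 4]{SC}, each equivalence class of maximal ends of $T$ is finite or a Cantor set, and $\Map(S)$ is CB if none is finite and (a) fails. This gives the alternative; see also the summary in \cite[Sections 2.6--2.7]{OQW}.

In case (a) the ends $e_\pm$ are the only nonplanar ends, and in case (b) they are the only accumulation points of $O$. Hence $\Map(S)$ preserves $\{e_-,e_+\}$. If $T$ has finite type, then $S$ is one of the three surfaces in Theorem~\ref{thm:A}.

\subsection{Subsurface Projections}\label{ss:proj}

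Let $X$ be a subsurface homeomorphic to a sphere with finitely many, and at least five, holes or punctures. A curve \textbf{cuts} $X$ if it cannot be isotoped off $X$, and \textbf{misses} $X$ otherwise. For sets of curves $\mu$ and $\mu'$, let $d_X(\mu,\mu')$ be the diameter of the projection of $\mu\cup\mu'$ to the curve graph of $X$ \cite{MM2}. Mapping classes supported off $X$ do not change this projection. Two such subsurfaces \textbf{overlap} if each has a boundary curve cutting the other. There is a universal constant $M$ for which the following hold.
\begin{enumerate}[(P1)]
\item If $c$ and $c'$ cut $X$, then $d_X(c,c')$ is bounded in terms of their intersection number alone, and is at most $M$ if they do not cross \cite{MM2}.
\item If $\psi$ is supported on $X$ and is pseudo-Anosov there, then there is $\epsilon>0$ with $d_X(c,\psi^Nc)\geq\epsilon|N|$ for all $N\in\Z$ and all $c$ cutting $X$ \cite{MM1}.
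\item If $X$ and $X'$ overlap and $c$ cuts both, then $d_X(\partial X',c)\leq M$ or $d_{X'}(\partial X,c)\leq M$ \cite{Beh}. See \cite{Man} for Leininger's proof with a universal constant.
\end{enumerate}

\subsection{The Division Ring of a Free Group}\label{ss:ring}

The group $F=\pi_1(S)$ is free. Fix a bi-invariant total order on it. The formal series $\sum_{g\in F}q_gg$ with rational coefficients and well-ordered support form the Malcev--Neumann division ring $\QQ((F))$. In this ring $(1-a)^{-1}=\sum_{k\geq0}a^k$ for every $a\in F$ with $a>1$. Let $\cD$ be the division subring generated by $\QQ F$.

\begin{THM}[Lewin \cite{Lew}]\label{thm:Lewin}
The division ring $\cD$ is the universal field of fractions of $\QQ F$. In particular, every automorphism of $F$ extends uniquely to an automorphism of $\cD$.
\end{THM}

Homology with coefficients in $\cD$ is an algebraic form of $L^2$-homology. We will not need the analytic theory.

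\section{Scale Functions: Commensurated Subspaces}\label{sec:scale}

Here we prove two facts of linear algebra. Let $\cH$ be a left vector space over a division ring. For subspaces $V$ and $W$, put
\[
\delta(V,W)=\dim\,(V+W)/V=\dim W/(V\cap W),\qquad d(V,W)=\delta(V,W)+\delta(W,V).
\]
The chain $V\subset V+W\subset V+W+W'$ shows that $\delta(V,W')\leq\delta(V,W)+\delta(W,W')$. We call $V$ and $W$ \textbf{commensurable} if $d(V,W)<\infty$. In that case we set $\ind(V,W)=\delta(V,W)-\delta(W,V)$. This equals $\dim W/I-\dim V/I$ for any $I$ of finite codimension in $V\cap W$, so $\ind(V,W')=\ind(V,W)+\ind(W,W')$.

For the rest of the section, a group $G$ acts on the set of subspaces of $\cH$ preserving inclusion. It then preserves sums, intersections and $\delta$. We fix a subspace $V$ that is commensurable with $gV$ for all $g\in G$.

\subsection{The Scale}

The first fact is a linear analog of Willis's scale \cite{Wil}, in the form of M\"oller's limit formula \cite{Mol}. The subspace $W$ in the proof plays the role of a tidy subgroup.

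\begin{PROP}\label{prop:scale}
For each $f\in G$ there is an integer $s(f)\geq0$ such that $\delta(V,f^nV)-n\,s(f)$ is bounded for $n\geq0$. The function $s$ is invariant under conjugation, and it satisfies
\[
s(f^n)=n\,s(f)\quad(n\geq0),\qquad s(f)-s(f^{-1})=\ind(V,fV).
\]
\end{PROP}

\begin{proof}
If $W$ is commensurable with $V$, then the triangle inequality gives
\begin{equation}\label{eq:change}
|\delta(V,f^nV)-\delta(W,f^nW)|\leq d(V,W).
\end{equation}
So we may replace $V$ by a better subspace. Write $V_i=f^iV$. The integers
\[
b_n=\dim\frac{V_0+\dots+V_{n+1}}{V_0+\dots+V_n}=\dim\frac{V_0}{V_0\cap(V_{-1}+\dots+V_{-n-1})}
\]
are nonincreasing, so there are $N$ and $b$ with $b_n=b$ for all $n\geq N$. Set $W=V_0+\dots+V_N$ and $W_i=f^iW$. For every $n\geq0$, the subspace $W_{n+1}\cap(W_0+\dots+W_n)$ has codimension $b_{N+n}=b$ in $W_{n+1}$. Translating the case $n=0$ by $f^n$, we see that the smaller subspace $W_{n+1}\cap W_n$ also has codimension $b$. The two are therefore equal, and $W_0\cap W_{n+1}\subset W_n$. By induction,
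\[
W_0\cap W_n=W_0\cap W_1\cap\dots\cap W_n.
\]

Put $I_n=W_0\cap W_{-1}\cap\dots\cap W_{-n}$. Translating the last equality by $f^{-n}$ gives
\[
\delta(W,f^nW)=\dim W_0/I_n=\sum_{j=0}^{n-1}\dim I_j/I_{j+1}.
\]
Since $I_{j+1}=W_0\cap f^{-1}I_j$, the quotient $I_{j+1}/I_{j+2}$ embeds in $f^{-1}I_j/f^{-1}I_{j+1}$. The summands are thus nonincreasing, and we take $s(f)$ to be their eventual value.

Homogeneity is immediate, and conjugation invariance follows from \eqref{eq:change} applied to translates of $V$. Finally,
\[
n\ind(V,fV)=\ind(V,f^nV)=\delta(V,f^nV)-\delta(V,f^{-n}V).
\]
Dividing by $n$ and passing to the limit gives the last formula.
\end{proof}

\subsection{Invariant Subspaces}

The second fact is due to Bergman--Lenstra \cite{BL} and Wagner \cite{Wag}. We give Wagner's argument because we need both inclusions in the statement.

\begin{PROP}\label{prop:fixed}
Let $H\leq G$, and suppose that $\delta(V,gV)\leq k$ for all $g\in H$. Then there are an $H$-invariant subspace $W$ and elements $g_0,\dots,g_m\in H$ with
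\[
g_1V\cap\dots\cap g_mV\ \subset\ W\ \subset\ g_0V+g_1V.
\]
\end{PROP}

\begin{proof}
Let $\cV=\{gV:g\in H\}$. For an intersection $I$ of a nonempty finite subfamily of $\cV$, put $m(I)=\max_{V'\in\cV}\delta(V',I)\leq k$. Let $m_0$ be the least value of $m(I)$, and call $I$ \emph{strong} if $m(I)=m_0$. For strong $I$, define
\[
\cV(I)=\{V'\in\cV:\delta(V',I)=m_0\},\qquad N(I)=\bigcap_{V'\in\cV(I)}(V'+I).
\]
Suppose that $I$ is strong and $J\subset I$ is another finite intersection. Since $\delta(V',J)\leq\delta(V',I)$, the subspace $J$ is strong and $\cV(J)\subset\cV(I)$. For $V'\in\cV(J)$, both $V'+J$ and $V'+I$ have dimension $m_0$ over $V'$, so they coincide. Hence $N(I)\subset N(J)$.

Fix a strong $I_0$, which is an intersection of $r$ members of $\cV$. For every strong $J\subset I_0$ and every $V'\in\cV(J)$, we have $I_0\subset N(J)\subset V'+I_0$. Thus $\dim N(J)/I_0\leq\delta(I_0,V')\leq rk$. Choose $J$ to maximize this dimension, and set $W=N(J)$. For any strong $I$ we get $N(I)\subset N(I\cap J)=W$. So $W$ is the largest of the subspaces $N(I)$. These are permuted by $H$, and therefore $W$ is invariant. The inclusions follow from $J\subset W\subset V'+J$.
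\end{proof}

\section{Displacement Functions: Arbitrary Surfaces}\label{sec:displacement}

This section is devoted to Theorem~\ref{thm:D}. We fix a nonempty proper clopen set $U\subset E'(S)$. We first attach subspaces to subsurfaces, then show that an inclusion of subspaces forces an inclusion of subsurfaces, and finally turn an invariant subspace into an invariant multicurve.

\subsection{From Subsurfaces to Subspaces}

For a subsurface $\Sigma$, let $\widetilde\Sigma$ be its full preimage in the universal cover of $S$. Write $H_*(\Sigma;\cD)$ for the homology of $\cD\otimes_{\Z F}C_*(\widetilde\Sigma)$. We put
\[
\cH=H_1(S;\cD),\qquad Z(\Sigma)=\operatorname{im}\bigl(H_1(\Sigma;\cD)\to\cH\bigr).
\]
Let $\tilde f$ be a lift of a homeomorphism $f$, and let $\alpha$ be the automorphism of $F$ with $\tilde f(gx)=\alpha(g)\tilde f(x)$. Extend $\alpha$ to $\cD$ by Theorem~\ref{thm:Lewin}. Then $\lambda\otimes c\mapsto\alpha(\lambda)\otimes\tilde f(c)$ induces a semilinear bijection of $\cH$. Replacing $\tilde f$ by $g\tilde f$ composes this bijection with left multiplication by $g$, which preserves every subspace. A lifted isotopy does not change the bijection. Consequently $\Map(S)$ acts on the subspaces of $\cH$ preserving inclusion, and $fZ(\Sigma)=Z(f\Sigma)$.

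\begin{LEM}\label{lem:euler}
Let $\Sigma$ and $\Sigma'$ be subsurfaces, with $\Sigma$ in the interior of $\Sigma'$. If $K=\overline{\Sigma'\setminus\Sigma}$ has finite type, then $\dim Z(\Sigma')/Z(\Sigma)=-\chi(K)$.
\end{LEM}

\begin{proof}
Since $a-1$ is invertible in $\cD$ for $a\neq1$, a nontrivial subgroup of $F$ has zero invariants and zero coinvariants in $\cD$. In particular $H_0(\Sigma;\cD)=H_0(\Sigma';\cD)=0$.

Let $K_0$ be a component of $K$. If $K_0$ is compact with $\partial K_0\subset\partial\Sigma$, then Poincar\'e--Lefschetz duality identifies $H_2(K_0,\partial K_0;\cD)$ with the invariants of $\pi_1(K_0)$, which vanish. Otherwise $K_0$ deformation retracts to a graph containing $K_0\cap\partial\Sigma$. By excision, $H_2(\Sigma',\Sigma;\cD)=0$. This part of the argument does not need $K$ to have finite type. Applying it with $S$ in place of $\Sigma'$ shows that $H_1(\Sigma;\cD)\to\cH$ is injective for every subsurface $\Sigma$.

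It follows that $Z(\Sigma')/Z(\Sigma)\cong H_1(K,\partial\Sigma;\cD)$, and that this pair has no other homology. The pair is homotopy equivalent to a finite CW pair of Euler characteristic $\chi(K)$, which gives the dimension.
\end{proof}

A \textbf{$U$-side} is a subsurface whose ends in $E'(S)$ are exactly those of $U$. One exists, because $U$ extends to a clopen set of ends and such a set is cut off by a separating curve.

\begin{LEM}\label{lem:sandwich}
Given $U$-sides $\Sigma_0,\dots,\Sigma_m$, there are $U$-sides $K^-$ and $K^+$ with $K^-\subset\operatorname{int}\Sigma_i$ and $\Sigma_i\subset\operatorname{int}K^+$ for all $i$, such that
\begin{enumerate}[(i)]
\item $K^+$ is connected, and $K=\overline{K^+\setminus K^-}$ has finite type, and
\item every component of $K^-$ and of $S\setminus K^+$ has infinite type.
\end{enumerate}
\end{LEM}

\begin{proof}
Take a connected finite-type subsurface containing every $\partial\Sigma_i$ in its interior, and add its finite-type complementary components to obtain $K$. Each component of $S\setminus K$ has an end in $E'(S)$. It lies inside every $\Sigma_i$ if that end is in $U$, and outside every $\Sigma_i$ otherwise. Let $K^-$ be the closure of the union of the components of the first kind, and let $K^+=K^-\cup K$.
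\end{proof}

Fix a $U$-side $\Sigma$ and put $V=Z(\Sigma)$. By the two lemmas, $V$ is commensurable with $Z(\Sigma')$ for every $U$-side $\Sigma'$. In particular, Section~\ref{sec:scale} applies to $G=\Map(S,U)$.

\begin{DEF}\label{def:flux}
Let $f\in\Map(S,U)$. Its \textbf{displacement} is $\ell_U(f)=d(V,fV)$. Its \textbf{scale} $s_U(f)$ is the integer given by Proposition~\ref{prop:scale}. Its \textbf{flux} is
\[
\Phi_U(f)=\chi\bigl(\overline{\Sigma\setminus K^-}\bigr)-\chi\bigl(\overline{f\Sigma\setminus K^-}\bigr),
\]
where $K^-$ is given by Lemma~\ref{lem:sandwich} for $\Sigma$ and $f\Sigma$.
\end{DEF}

Lemma~\ref{lem:euler} gives $\Phi_U(f)=\ind(V,fV)$, so the flux is a homomorphism independent of the choices. The displacement vanishes on the open subgroup stabilizing $\Sigma$, so it is a length function on $\Map(S,U)$. By Proposition~\ref{prop:scale}, for each fixed $f$,
\begin{equation}\label{eq:growth}
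\ell_U(f^n)=\bigl(s_U(f)+s_U(f^{-1})\bigr)\,|n|+O(1).
\end{equation}

\subsection{From Subspaces to Subsurfaces}

The next proposition is false for ordinary homology. It is the reason for using $\cD$.

\begin{PROP}\label{prop:detect}
Let $Y$ and $Y'$ be connected subsurfaces. Suppose that $\pi_1(Y)$ is not cyclic and that no component of $\overline{S\setminus Y'}$ is compact. If $Z(Y)\subset Z(Y')$, then $\pi_1(Y)$ is conjugate into $\pi_1(Y')$.
\end{PROP}

\begin{proof}
Let $A,B\leq F$ represent $\pi_1(Y)$ and $\pi_1(Y')$. Each component of $\overline{S\setminus Y'}$ deformation retracts to a graph containing its boundary, so $F$ is the free product of $B$ and a free group. Therefore $F$ acts on a Bass--Serre tree $\cT$ with trivial edge stabilizers and one orbit of vertices, and $B$ is the stabilizer of a vertex $o$.

Let $I_F\subset\Z F$ be the augmentation ideal. We have
\[
\cH=H_1(F;\cD)=\ker\bigl(\cD\otimes_{\Z F}I_F\to\cD\bigr).
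\]
This description is natural in the group. So $Z(Y)$ consists of the sums $\sum\lambda_i\otimes(a_i-1)$ with $a_i\in A$ and $\sum\lambda_i(a_i-1)=0$, and likewise for $Z(Y')$ and $B$.

Write $[v,w]$ for the $1$-chain given by the geodesic in $\cT$ from $v$ to $w$. The rule $g-1\mapsto[o,go]$ defines a $\Z F$-linear map $I_F\to C_1(\cT)$, and hence a $\cD$-linear map
\[
\pi\colon\cD\otimes_{\Z F}I_F\longrightarrow\QQ((F))\otimes_{\Z F}C_1(\cT).
\]
Since $C_1(\cT)$ is a free $\Z F$-module with one generator per orbit of edges, we may view elements of the target as possibly infinite $1$-chains on $\cT$. The map $\pi$ vanishes on $Z(Y')$, because $B$ fixes $o$. By hypothesis it vanishes on $Z(Y)$.

For $a,a'\in A$ with $a,a'>1$, the element
\[
(1-a)^{-1}\otimes(a-1)-(1-a')^{-1}\otimes(a'-1)
\]
lies in $Z(Y)$. Thus the chain
\[
\pi\bigl((1-a)^{-1}\otimes(a-1)\bigr)=\sum_{k\geq0}[a^ko,a^{k+1}o]=\lim_{k\to\infty}[o,a^ko]
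\]
is the same for all $a\in A$ with $a>1$. Here the limit is taken one edge at a time.

If $a$ is hyperbolic on $\cT$, this limit is the ray from $o$ to the attracting end of $a$. If $a$ fixes a vertex $w$, then $[o,a^ko]=[o,w]+a^k[w,o]$. As edge stabilizers are trivial, a given edge lies on $a^k[w,o]$ for only finitely many $k$, so the limit is $[o,w]$. In both cases the chain is the geodesic from $o$ to a point of $\cT\cup\partial\cT$ fixed by $a$. This point $\xi$ does not depend on $a$, so all of $A$ fixes it.

Suppose that $\xi$ is an end. Then every nontrivial element of $A$ is hyperbolic, and signed translation length toward $\xi$ embeds $A$ in $\Z$. This contradicts the hypothesis. So $\xi$ is a vertex, and its stabilizer is a conjugate of $B$.
\end{proof}

\subsection{Constructing Invariant Multicurves}

\begin{THM}\label{thm:reducible}
A subgroup $H\leq\Map(S,U)$ is $U$-reducible if and only if $\ell_U$ is bounded on $H$.
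\end{THM}

\begin{proof}
Suppose that $H$ is $U$-reducible. The complementary components of the invariant multicurve that have an end in $U$ make up an invariant $U$-side $\Sigma'$. Then $\ell_U\leq2\,d(V,Z(\Sigma'))$ on $H$.

Conversely, suppose that $\ell_U$ is bounded on $H$. Take $W$ and $g_0,\dots,g_m$ from Proposition~\ref{prop:fixed}, and apply Lemma~\ref{lem:sandwich} to the $U$-sides $g_i\Sigma$. Then $Z(K^-)\subset W\subset Z(K^+)$. Since $W$ is invariant,
\[
Z(gK^-)\subset Z(K^+)\qquad\text{for all }g\in H.
\]
Let $\cC$ be the set of all images under $H$ of curves in $K^-$. Applying Proposition~\ref{prop:detect} to each component of $gK^-$, we find that every curve of $\cC$ is homotopic into $K^+$.

Let $\cP$ be the set of curves that cross no member of $\cC$. Let $\Delta$ be the set of curves in $\cP$ that cross no member of $\cP$. Both sets are $H$-invariant, and $\cP$ contains every curve in $R_0=\overline{S\setminus K^+}$. A curve that crosses no curve in a subsurface can be isotoped off that subsurface. Hence the curves of $\cP$ can be isotoped off $K^-$, and those of $\Delta$ can be isotoped into $K$. As $K$ has finite type, $\Delta$ is finite, so it is a multicurve.

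It remains to see that $\Delta$ separates $U$ from its complement. Consider subsurfaces $R$ without annular components such that $R_0\subset R\subset R_0\cup K$ and every curve in $R$ belongs to $\cP$. One example is $R_0$. Because $K$ has finite type, increasing chains of isotopy classes of such subsurfaces are finite. Choose $R$ maximal.

Suppose that some $c\in\cP$ crosses a boundary curve of $R$. Each curve of $\cC$ can be isotoped off $R\cup c$, and hence off the subsurface filled by $R$ and $c$. This subsurface satisfies our conditions and is strictly larger than $R$, a contradiction. Therefore $\partial R\subset\Delta$, and each component of $S\setminus\Delta$ lies inside or outside $R$. The ends of $R$ in $E'(S)$ are exactly those outside $U$, so $H$ is $U$-reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Properties 1 and 2 are contained in Proposition~\ref{prop:scale}. Property 3 follows from \eqref{eq:growth} and Theorem~\ref{thm:reducible}. The length function $\ell_U$ is bounded on CB subsets of $\PMap(S)$, so Theorem~\ref{thm:reducible} also gives the assertion about subgroups.

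If $f$ is distorted in a finitely generated subgroup, then $\ell_U(f^n)=o(n)$, and both scales vanish by \eqref{eq:growth}. If $f$ has roots of arbitrarily large order, then both scales have arbitrarily large divisors, and again they vanish.
\end{proof}

\section{Avenue Surfaces with Period of Finite Type}\label{sec:finite}

We now let $S$ be the ladder, the bi-infinite flute, or the spotted ladder, so that $E'(S)=\{e_-,e_+\}$. Fix a curve $\gamma$ separating these two ends. For two such curves $c$ and $c'$, the sum
\[
d\bigl(Z(c_-),Z(c'_-)\bigr)+d\bigl(Z(c_+),Z(c'_+)\bigr)
\]
is finite. It defines a pseudo-metric invariant under all of $\Map(S)$, including the elements that exchange the ends. Let $\ell(f)$ be the distance from $\gamma$ to $f\gamma$. This is a length function on $\Map(S)$, so $\ell\leq C|\cdot|$ for some $C$. On the index two subgroup $G_0$ fixing both ends, $\ell=\ell_{\{e_-\}}+\ell_{\{e_+\}}$.

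Put $\nu(f)=\lim_{n\to\infty}\ell(f^n)/n$. Since $f^2\in G_0$, equation \eqref{eq:growth} gives
\begin{equation}\label{eq:half}
2\nu(f)=\nu(f^2)\in\Z_{\geq0}.
\end{equation}

\subsection{Coarsely Bounded Subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $H$ preserves a multicurve $\Delta$ separating $e_-$ from $e_+$. A finite-index subgroup $H_1$ fixes each curve of $\Delta$ with its orientation. Let $\Sigma$ be the closure of the component of $S\setminus\Delta$ that has $e_-$ as an end. For large $m$, the subsurface $\Sigma$ is disjoint from $h^m\gamma$, and its complement is disjoint from $h^{-m}\gamma$. Each element of $H_1$ is a product of a mapping class supported on $\Sigma$ and one supported on $\overline{S\setminus\Sigma}$. Therefore
\[
H_1\subset\Stab(h^m\gamma)\,\Stab(h^{-m}\gamma).
\]
By Theorem~\ref{thm:SC}, $H_1$ is CB, and so is $H$.

Conversely, let $H$ be CB. Then $\ell$ is bounded on $H_0=H\cap G_0$. By Theorem~\ref{thm:reducible}, $H_0$ preserves a multicurve $\Delta$ separating the two ends. If $H\neq H_0$, choose $r\in H\setminus H_0$. The finite set of curves $\Delta\cup r\Delta$ is $H$-invariant, so it fills an invariant finite-type subsurface. This subsurface contains $\Delta$, and neither $e_-$ nor $e_+$ is one of its ends. Its boundary is thus an $H$-invariant multicurve separating them. This proves the first part.

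If $\nu(f)=0$, then $\ell$ is bounded on $\langle f^2\rangle$ by \eqref{eq:growth}. Theorem~\ref{thm:reducible} and the first part show that $f^2$ is elliptic. So $f$ is elliptic, and it preserves a multicurve separating the two ends. If $\nu(f)\neq0$, then \eqref{eq:half} gives $\tau(f)\geq\nu(f)/C\geq1/(2C)$.
\end{proof}

The proof shows that $\nu$ vanishes exactly on the elliptic elements.

\subsection{Polycyclic Subgroups}

We follow the argument for solvable groups with discrete translation numbers, as in Conner \cite{Con}, working modulo a CB subgroup.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Subgroups of $P$ satisfy the ascending chain condition. So we may choose $N$ maximal among the normal subgroups of $P$ that are CB in $\Map(S)$. Put $Q=P/N$. For $f\in P$ and $g\in N$ we have $(fg)^n\in f^nN$, so $\nu$ descends to $Q$. There it is symmetric, homogeneous, invariant under conjugation, and subadditive on commuting elements. It is also bounded by a constant times word length in $Q$.

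Let $A$ be an abelian normal subgroup of $Q$. The zeros of $\nu$ in $A$ form a finitely generated abelian normal subgroup of $Q$. Its preimage in $P$ is a product of $N$ and finitely many elliptic cyclic groups, so it is CB. By maximality of $N$ and \eqref{eq:half}, we get $\nu\geq1/2$ on $A\setminus\{1\}$. In particular $A$ is torsion-free, and $\nu$ extends to a seminorm on $A\otimes\R$. It is a norm: otherwise $\{\nu<1/2\}$ would have infinite volume, and Minkowski's theorem would give a nonzero lattice point in it. Since conjugation preserves this norm, $Q$ acts on $A$ through a finite group.

The Fitting subgroup $B$ of the polycyclic group $Q$ is nilpotent and contains its own centralizer. Suppose that $B$ is not abelian. Then its center contains a nontrivial commutator $z=[a,b]$ with $a,b\in B$. From $z^{n^2}=[a^n,b^n]$ we get $\nu(z)=0$, contradicting the previous paragraph applied to the center of $B$. So $B$ is abelian and is its own centralizer. By the previous paragraph, it has finite index in $Q$.

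If $f\in P$ maps into $B$, then $C|f|\geq\ell(f)\geq\nu(f)$, and $\nu(f)$ is comparable to the word length of the image of $f$. A choice of finitely many coset representatives extends this lower bound to $P$, with an additive error. The upper bound on $|f|$ follows by lifting words from $Q$, because $N$ is CB.
\end{proof}

\begin{EX}
The ladder is an infinite cyclic cover of the closed surface of genus two. A generator $h$ of the deck group has flux $\pm2$, and every flux on the ladder is even. Hence any pseudo-Anosov map fixing the cohomology class of the cover has a lift $f$ with zero flux. A lift of a pseudo-Anosov map has no periodic curve, since such a curve would project to a periodic conjugacy class. So every nontrivial element of $\langle f,h\rangle\cong\Z^2$ is loxodromic, and this subgroup is quasi-isometrically embedded.
\end{EX}

\section{Parabolic Elements: Period of Infinite Type}\label{sec:parabolic}

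What remains of Theorem~\ref{thm:A} is the following statement.

\begin{THM}\label{thm:parabolic}
Let $S=T^{\natural\Z}$ be an avenue surface, presented as in Theorem~\ref{thm:SC}. If $T$ has infinite type, then $\Map(S)$ contains a parabolic element.
\end{THM}

We obtain this element as a limit of elliptic ones. Section~\ref{ss:shifts} describes a family of elliptic elements, and Section~\ref{ss:weight} introduces a length function. In Section~\ref{ss:excursion} we show that any member of the family can be changed arbitrarily far out so that one of its powers becomes long.

\subsection{Elliptic Shifts}\label{ss:shifts}

Let $\widehat T$ be $T$ with its two boundary circles capped by disks.

\begin{LEM}\label{lem:absorb}
We have $\widehat T\#\Theta\cong\widehat T$ for at least one of the following surfaces $\Theta$: the torus, the once-punctured sphere, or the sphere minus a Cantor set.
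\end{LEM}

\begin{proof}
If $T$ has infinite genus, take the torus. Otherwise its end space is infinite and all of its ends are planar. If infinitely many ends are isolated, then shifting along a convergent sequence of them shows that one more puncture does not change the end space. If only finitely many are isolated, then the end space is the disjoint union of a finite set and a Cantor set, and one more Cantor set does not change it.
\end{proof}

This gives the model of $S$ shown in Figure~\ref{fig:model}. Start with the cylinder $\R\times(\R/5\Z)$, with coordinates $(x,y)$. For each $n\in\Z$, remove the open disks of radius $1/5$ about $(n,1)$, $(n,2)$ and $(n,4)$. Replace the first two by one-holed copies $u_n$ and $v_n$ of $\Theta$, called \textbf{cells}. Replace the third by a one-holed copy $m_n$ of $\widehat T$, called a \textbf{marker}. Cells and markers together are the \textbf{blocks}. A region of the cylinder is understood to include the blocks inside it.

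Let $h$ be translation by $1$ in the $x$-direction. For $t\in\frac12+\Z$, let $\gamma_t$ be the circle $x=t$, and put $\gamma=\gamma_{1/2}$. By Lemma~\ref{lem:absorb}, the subsurface between $\gamma$ and $h\gamma$ is a copy of $T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.8cm,y=.6cm]
\draw (-6.6,0)--(6.6,0);
\draw (-6.6,5)--(6.6,5);
\foreach \s in {1,-1}{
\filldraw[fill=blue!12,rounded corners] (\s*2.6,.55)--(\s*3.4,.55)--(\s*3.4,3.5)--(\s*5.45,3.5)--(\s*5.45,4.45)--(\s*2.6,4.45)--cycle;}
\foreach \n in {-6,...,6}{
\filldraw[fill=white] (\n,1) circle (2.5pt);
\filldraw[fill=white] (\n,2) circle (2.5pt);
\fill (\n,4) circle (3pt);}
\draw[dashed] (.5,0)--(.5,5) node[above]{$\gamma$};
\draw[->] (6.6,1)--(7.4,1);
\draw[<-] (6.6,2)--(7.4,2);
\node at (-7.1,1) {$u_n$};
\node at (-7.1,2) {$v_n$};
\node at (-7.1,4) {$m_n$};
\node at (3,3) {$Y_+$};
\node at (-3,3) {$Y_-$};
\end{tikzpicture}
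\caption{The model of $S$, with top and bottom identified. The arrows show how $\sigma$ moves the cells. The subsurfaces $Y_\pm$ are used in Proposition~\ref{prop:excursion}.}
\label{fig:model}
\end{figure}

We define three homeomorphisms $\sigma_1$, $\sigma_2$ and $\rho$ of the form $(x,y)\mapsto(x+\beta(y),y)$, where $\beta\colon\R/5\Z\to[0,1]$ is continuous:
\begin{itemize}
\item for $\sigma_1$, we take $\beta=1$ on $[\frac34,\frac54]$ and $\beta=0$ outside $(\frac12,\frac32)$;
\item for $\sigma_2$, we take $\beta=1$ on $[\frac74,\frac94]$ and $\beta=0$ outside $(\frac32,\frac52)$;
\item for $\rho$, we take $\beta=1$ on $[\frac12,\frac52]$ and $\beta=0$ outside $(0,3)$.
\end{itemize}
On each block, each of these maps agrees with $h$ or with the identity. Put $\sigma=\sigma_1\sigma_2^{-1}$. It is supported on the band $B=\R\times[\frac12,\frac52]$, and it sends $u_n$ to $u_{n+1}$ and $v_n$ to $v_{n-1}$.

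\begin{LEM}\label{lem:shifts}
The mapping classes $\sigma_1$, $\sigma_2$, $\rho$ and $\sigma$ are elliptic.
\end{LEM}

\begin{proof}
Let $\eta\in\{\sigma_1,\sigma_2,\rho\}$ and $n\geq0$. The curve $\eta^nh\gamma$ lies to the right of $\gamma$. The subsurface between them contains one marker and finitely many cells, so it is a copy of $T$ by Lemma~\ref{lem:absorb}. The right sides of $h\gamma$ and $\eta^nh\gamma$ are homeomorphic as well. Hence some element of $\Stab(\gamma)$ takes $h\gamma$ to $\eta^nh\gamma$, and
\[
\eta^n\in\Stab(\gamma)\,h\,\Stab(\gamma)\,h^{-1}.
\]
This set is CB and does not depend on $n$. Finally, $\sigma^n=\sigma_1^n\sigma_2^{-n}$.
\end{proof}

\begin{DEF}
For $k\geq0$ let $R_k=[-k-\frac12,k+\frac12]\times[\frac12,\frac92]$. Let $\cG$ be the set of homeomorphisms $\varphi\sigma$ such that $\varphi$ is supported on some $R_k$ and is the identity on every block.
\end{DEF}

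\begin{LEM}\label{lem:elliptic}
Every element of $\cG$ is elliptic.
\end{LEM}

\begin{proof}
Let $g=\varphi\sigma$, with $\varphi$ supported on $R_k$. For $n\geq1$ we have $g^n=\varphi_n\sigma^n$, where $\varphi_n$ is the ordered product of the maps $\sigma^i\varphi\sigma^{-i}$ for $0\leq i<n$. The map $\sigma$ preserves $B\cup R_k$ and changes $x$ by at most $1$. So $\varphi_n$ is supported on the part of $B\cup R_k$ where $|x|\leq k+n+\frac12$.

The curve $\rho^n\gamma_{k+3/2}$ is disjoint from $R_k$, and it meets $B$ only where $x=k+n+\frac32$. It is therefore fixed by $\varphi_n$. This gives
\[
g^n\in\rho^n\Stab(\gamma_{k+3/2})\,\rho^{-n}\sigma^n,
\]
and Lemma~\ref{lem:shifts} bounds $|g^n|$ independently of $n$.
\end{proof}

\subsection{A Weighted Graph of Curves}\label{ss:weight}

Fix one of the alternatives (a) and (b) of Theorem~\ref{thm:SC} that holds for $S$. For disjoint curves $c$ and $c'$ separating $e_-$ from $e_+$, define their \textbf{weight} $\omega(c,c')$ using the subsurface between them. In case (a) it is the genus of this subsurface, and in case (b) it is the number of its ends that lie in $O$. The weight is finite, because the subsurface lies between two of the circles $\gamma_t$.

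Form the graph whose vertices are the curves separating $e_-$ from $e_+$, with an edge of length $1+\omega(c,c')$ between disjoint curves. It is connected, since any two vertices are disjoint from some $\gamma_t$. The group $\Map(S)$ preserves its path metric $\dist$, so
\[
L(f)=\dist(\gamma,f\gamma)
\]
is a length function.

\begin{LEM}\label{lem:markers}
Let $c$ be a vertex. If there are $r$ markers lying to the left of $\gamma$ and to the right of $c$, then $\dist(\gamma,c)\geq r$. The same holds with left and right exchanged.
\end{LEM}

\begin{proof}
In case (b), each marker has an end in $O$. So at least $r$ ends in $O$ change sides along any path from $\gamma$ to $c$, and an edge of weight $\omega$ changes the side of exactly $\omega$ of them.

In case (a), work in the quotient of $H_1(S;\QQ)$ by the radical of the intersection form. Let $\Lambda(c)$ be the image of $H_1(c_-;\QQ)$. Across an edge of weight $\omega$, the two subspaces are nested with codimension $2\omega$. Hence $\delta(\Lambda(c),\Lambda(\gamma))\leq2\dist(\gamma,c)$. The handles of the $r$ markers span a nondegenerate subspace of $\Lambda(\gamma)$ of dimension at least $2r$. This subspace is orthogonal to $\Lambda(c)$, so it meets $\Lambda(c)$ trivially. Thus $\delta(\Lambda(c),\Lambda(\gamma))\geq2r$.
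\end{proof}

\subsection{Long Excursions}\label{ss:excursion}

We need a version of the ping-pong argument of Clay--Leininger--Mangahas \cite{CLM}. Its proof is short in our situation, so we include it.

\begin{LEM}\label{lem:pingpong}
Let $X_1,\dots,X_m$ be subsurfaces as in Section~\ref{ss:proj}, any two of which overlap or are disjoint up to isotopy. Let $\psi_j$ be supported on $X_j$ and pseudo-Anosov there, and let $\mu$ be a finite set of curves. For $N\geq1$, put
\[
w_0=1,\qquad w_j=\psi_1^N\cdots\psi_j^N,\qquad W_j=w_{j-1}X_j=w_jX_j.
\]
Given $A>0$, the following holds for all sufficiently large $N$. If $0\leq i<j\leq l\leq m$, and if $c\in w_i\mu$ and $c'\in w_l\mu$ both cut $W_j$, then $d_{W_j}(c,c')>A$.
\end{LEM}

\begin{proof}
Enlarge $\mu$ so that it contains every $\partial X_j$ and fills a connected finite-type subsurface containing all the $X_j$. Then the image of $\mu$ under any word in the $\psi_j$ has nonempty projection to every $X_j$. By (P1), this projection has diameter at most a constant $\kappa$ depending only on $\mu$. Let $\epsilon$ satisfy (P2) for every $\psi_j$. Put $C_0=M+2\kappa$, and assume that $\epsilon N>C_0+M$.

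We claim that $d_{X_j}(\mu,z\mu)\leq C_0$ whenever $z$ is a product of factors $\psi_k^{\pm N}$ whose indices are distinct and different from $j$. We induct on the number of factors, for all $j$ at once. The empty product is clear, so write $z=\psi_k^{\pm N}z'$. If $X_k$ is disjoint from $X_j$, then $z\mu$ and $z'\mu$ have the same projection to $X_j$, and we are done.

Otherwise $X_k$ overlaps $X_j$. Choose $b\in\partial X_j$ and $c\in z\mu$ that cut $X_k$. The inductive hypothesis for $X_k$ and $z'$ gives $d_{X_k}(\psi_k^{\pm N}b,c)\leq C_0$. Hence
\[
d_{X_k}(b,c)\geq\epsilon N-C_0>M.
\]
By (P1), $c$ crosses $b$, so $c$ cuts $X_j$. By (P3), $d_{X_j}(\partial X_k,c)\leq M$. Therefore $d_{X_j}(\mu,z\mu)\leq M+2\kappa$, which proves the claim.

Now $w_{j-1}^{-1}w_i=z$ and $w_{j-1}^{-1}w_l=\psi_j^Nz'$, with $z$ and $z'$ as in the claim. For $c$ and $c'$ as in the statement, we conclude that $d_{W_j}(c,c')\geq\epsilon N-2C_0$.
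\end{proof}

\begin{PROP}\label{prop:excursion}
Let $g\in\cG$, and let $a$ and $r_0$ be positive integers. There is a homeomorphism $\psi$, supported where $|x|>a-\frac12$, such that $\psi g\in\cG$ and $L((\psi g)^n)\geq r_0$ for some $n\geq1$.
\end{PROP}

\begin{proof}
By Lemma~\ref{lem:elliptic}, there is an integer $r\geq2$ with $r\geq r_0+L(g^n)$ for all $n$. In the rectangle $(a-\frac12,a+r)\times(\frac12,\frac92)$, choose a disk that encloses the blocks
\[
u_a,\ v_a,\ m_a,\dots,m_{a+r-1}
\]
and meets no others. Let $Y_+$ be this disk with the interiors of the blocks removed. When the cells are punctured disks, we regard them as part of $Y_+$. Define $Y_-$ by reflecting in $x=0$. We call the $r$ markers enclosed by $Y_+$ the \emph{right markers}, and those enclosed by $Y_-$ the \emph{left markers}.

Choose $\psi_\pm$ supported on $Y_\pm$, pseudo-Anosov there, and equal to the identity on every block. Put $\psi=\psi_+^N\psi_-^N$ and $n=4ar+1$. Then $\psi g\in\cG$, and
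\[
(\psi g)^n=w\,g^n,\qquad w=\prod_{i=0}^{n-1}\bigl(g^i\psi_+g^{-i}\bigr)^N\bigl(g^i\psi_-g^{-i}\bigr)^N,
\]
with the factors in order of increasing $i$. It suffices to prove that $L(w)\geq r$ for large $N$.

The map $g$ permutes the blocks as $\sigma$ does. Therefore:
\begin{itemize}
\item $g^iY_+$ encloses $u_{a+i}$, $v_{a-i}$ and the right markers;
\item $g^iY_-$ encloses $u_{-a+i}$, $v_{-a-i}$ and the left markers.
\end{itemize}
None of these sets of blocks contains another. If the outer boundary curves of two of these subsurfaces do not cross, then after isotopy they bound disks in the cylinder that are disjoint or nested. They cannot be nested. So any two of the subsurfaces are disjoint or overlap, and they overlap whenever they enclose a common block.

We may thus apply Lemma~\ref{lem:pingpong} to the $2n$ factors of $w$. Take $A=Mr$, and let $\mu$ consist of $\gamma$ and the boundary curves of the supports. Fix $N$ as in that lemma. Every factor of $w$ fixes every block, so $W_j$ encloses the same blocks as $X_j$. By the argument just given, two of the $W_j$ overlap whenever they enclose a common block.

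For $0\leq p\leq2r$, let $\Omega_p$ be the subsurface $W_j$ that corresponds to $g^{2ap}Y_+$ if $p$ is even, and to $g^{2ap}Y_-$ if $p$ is odd. The index $j$ increases with $p$. The subsurfaces $\Omega_p$ and $\Omega_{p+1}$ both enclose $u_{a+2ap}$ if $p$ is even, and they both enclose $v_{-a-2ap}$ if $p$ is odd. So they overlap. Any two with even index also overlap, because they share the right markers.

Suppose that $L(w)<r$. Choose a path $\gamma=c_0,c_1,\dots,c_t=w\gamma$ of length less than $r$ in the weighted graph. It has at most $r$ vertices, and $\dist(\gamma,c_s)<r$ for every $s$.

\begin{CLAIM}\label{cl:consecutive}
No $c_s$ misses both $\Omega_p$ and $\Omega_{p+1}$.
\end{CLAIM}

\begin{proof}
Such a curve would also avoid the blocks that they enclose, since a curve in a block does not separate $e_-$ from $e_+$. The two subsurfaces overlap, so they and their blocks would all lie on one side of $c_s$. These blocks include the $r$ left markers and the $r$ right markers. This contradicts Lemma~\ref{lem:markers}.
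\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\begin{CLAIM}\label{cl:atmostone}
Each $c_s$ misses at most one $\Omega_p$ with $p$ even.
\end{CLAIM}

\begin{proof}
Otherwise, choose even $p<q$ such that $c_s$ misses $\Omega_p$ and $\Omega_q$, with $q-p$ as small as possible. Put $k=p+1$ if $q=p+2$, and $k=p+2$ if not. Then $\Omega_k$ overlaps both $\Omega_p$ and $\Omega_q$. The curve $c_s$ cuts $\Omega_k$, by Claim~\ref{cl:consecutive} in the first case and by minimality in the second. It crosses neither $\partial\Omega_p$ nor $\partial\Omega_q$, so (P1) gives $d_{\Omega_k}(\partial\Omega_p,\partial\Omega_q)\leq2M\leq A$. Since $p<k<q$, this contradicts Lemma~\ref{lem:pingpong}.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

On the other hand, every $\Omega_p$ is missed by some $c_s$. If not, (P1) would give $d_{\Omega_p}(\gamma,w\gamma)\leq Mr=A$, again contradicting Lemma~\ref{lem:pingpong}. There are $r+1$ even values of $p$ and at most $r$ vertices on the path, which contradicts Claim~\ref{cl:atmostone}. Hence $L(w)\geq r$.
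\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
We construct elements $g_k=\varphi_k\sigma$ of $\cG$ and positive integers $p_k\leq n_k$. Start with $g_0=\sigma$ and $p_0=n_0=1$. Given $g_{k-1}$ and $n_{k-1}$, choose an integer $a_k$, larger than any chosen before, such that the region $|x|<a_k-\frac12$ contains the support of $\varphi_{k-1}$ and the curves $g_{k-1}^j\gamma$ for $0\leq j\leq n_{k-1}$.

Proposition~\ref{prop:excursion} provides $\theta_k$, supported where $|x|>a_k-\frac12$, and an integer $p_k$ such that
\[
g_k=\theta_kg_{k-1}\in\cG\qquad\text{and}\qquad L(g_k^{p_k})\geq k.
\]
Since $g_k$ is elliptic by Lemma~\ref{lem:elliptic}, we can choose $n_k\geq\max\{p_k,k\}$ with $|g_k^{n_k}|\leq n_k/k$.

The supports of the $\theta_k$ are pairwise disjoint and form a locally finite family. Therefore
\[
f=\Bigl(\prod_{k\geq1}\theta_k\Bigr)\sigma
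\]
is a homeomorphism of $S$. For $i>k$ and $j\leq n_k$, the support of $\theta_i$ is disjoint from $g_k^j\gamma$. Induction on $j$ gives $f^j\gamma=g_k^j\gamma$ for $0\leq j\leq n_k$, that is, $f^j\in g_k^j\Stab(\gamma)$. If $C$ bounds word length on $\Stab(\gamma)$, then
\[
L(f^{p_k})\geq k\qquad\text{and}\qquad|f^{n_k}|\leq\frac{n_k}{k}+C.
\]
The first inequality shows that $f$ is not elliptic, and the second shows that $\tau(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The three listed surfaces have no parabolic mapping classes by Theorem~\ref{thm:B}. Any other avenue surface has a period of infinite type, by Section~\ref{ss:avenue}, so Theorem~\ref{thm:parabolic} applies to it.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AMP} C. Abbott, N. Miller and P. Patel, \emph{Infinite-type loxodromic isometries of the relative arc graph}, Algebr. Geom. Topol. 25 (2025), 563--644.

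\bibitem{APV} J. Aramayona, P. Patel and N. G. Vlamis, \emph{The first integral cohomology of pure mapping class groups}, Int. Math. Res. Not. (2020), 8973--8996.

\bibitem{BQR} A. Bar-Natan, Y. Qing and K. Rafi, \emph{The non-peripheral curve graph and divergence in big mapping class groups}, arXiv:2603.21560.

\bibitem{BV} A. Bar-Natan and Y. Verberne, \emph{Hyperbolicity of big mapping class groups}, arXiv:2611.37535.

\bibitem{Bav} J. Bavard, \emph{Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire}, Geom. Topol. 20 (2016), 491--535.

\bibitem{BCW} J. Bavard, D. Calegari and A. Walker, \emph{Entropy and translation length in the ray graph}, arXiv:2609.17879.

\bibitem{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006), 1523--1578.

\bibitem{BL} G. M. Bergman and H. W. Lenstra, Jr., \emph{Subgroups close to normal subgroups}, J. Algebra 127 (1989), 80--97.

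\bibitem{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012), 249--278.

\bibitem{Con} G. R. Conner, \emph{Discreteness properties of translation numbers in solvable groups}, J. Group Theory 3 (2000), 77--94.

\bibitem{DHK} G. Domat, H. Hoganson and S. Kwak, \emph{Coarse geometry of pure mapping class groups of infinite graphs}, Adv. Math. 413 (2023), 108836.

\bibitem{DFV} M. G. Durham, F. Fanoni and N. G. Vlamis, \emph{Graphs of curves on infinite-type surfaces with mapping class group actions}, Ann. Inst. Fourier 68 (2018), 2581--2612.

\bibitem{FLM} B. Farb, A. Lubotzky and Y. Minsky, \emph{Rank-1 phenomena for mapping class groups}, Duke Math. J. 106 (2001), 581--597.

\bibitem{GRV} C. Grant, K. Rafi and Y. Verberne, \emph{Asymptotic dimension of big mapping class groups}, arXiv:2110.03087.

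\bibitem{HQR} C. Horbez, Y. Qing and K. Rafi, \emph{Big mapping class groups with hyperbolic actions: classification and applications}, J. Inst. Math. Jussieu 21 (2022), 2173--2204.

\bibitem{JZ} A. Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, arXiv:2403.09515.

\bibitem{Lew} J. Lewin, \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. 192 (1974), 339--346.

\bibitem{Man} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010), 1468--1480.

\bibitem{MR} K. Mann and K. Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. 27 (2023), 2237--2296.

\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

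\bibitem{Mol} R. G. M\"oller, \emph{Structure theory of totally disconnected locally compact groups via graphs and permutations}, Canad. J. Math. 54 (2002), 795--827.

\bibitem{OQW} J. Oh, Y. Qing and X. Wu, \emph{The number of ends of big mapping class groups}, arXiv:2512.09776.

\bibitem{Ric} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.

\bibitem{Ros} C. Rosendal, \emph{Coarse Geometry of Topological Groups}, Cambridge Tracts in Mathematics 223, Cambridge University Press, 2022.

\bibitem{Ros26} C. Rosendal, \emph{The geometrisation problem for topological groups}, arXiv:2605.23806.

\bibitem{SC} A. Schaffer-Cohen, \emph{Graphs of curves and arcs quasi-isometric to big mapping class groups}, Groups Geom. Dyn. 18 (2024); arXiv:2006.14760.

\bibitem{Wag} F. O. Wagner, \emph{Almost invariant families}, Bull. London Math. Soc. 30 (1998), 235--240.

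\bibitem{Wil} G. Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. 300 (1994), 341--363.

\end{thebibliography}

\end{document}
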